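\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notat*}{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Geo}{\mathsf{Geo}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\Occ}{\mathsf{Occ}}
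\newcommand{\id}{\mathrm{id}}
\newcommand{\nil}{[\,]}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\inj}{\rightarrowtail}

\title{Geometric constructions are arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite limits, finite colimits and list objects, the operations of an arithmetic universe, are available in every elementary topos with a natural numbers object and are preserved by inverse image functors. Vickers conjectured that they generate all constructions with these two properties. We prove the conjecture for constructions of objects and of relations from the models of any small arithmetic universe. No definability assumption is made on the construction. We also determine the morphisms between geometric constructions: they are those of the free topos, and their graphs are arithmetic. It follows that an arithmetic universe can be reconstructed from its models in elementary topoi exactly when it has enough of them. The proof adapts the definability test of Di Liberti, Tarantino and Ye to a gluing of the free topos along a reduced product of term models.
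\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection*{Overview}
A construction is called \emph{geometric} if it commutes with the inverse image functors of geometric morphisms. Free groups, tensor products and finite powersets are geometric, while function spaces and full powersets are not. The distinction is basic to point-free topology, because a geometric construction can be performed on a generic point and then specialised to any other point. One would therefore like to know what all the geometric constructions are.

Over a fixed base topos $\Scal$ there is a classical answer. The geometric constructions on the models of a theory $\mathbb T$ in bounded $\Scal$-topoi are the objects of the classifying topos $\Scal[\mathbb T]$, so they are generated by finite limits and $\Scal$-indexed colimits \cite[\S B4.2]{Joh02}. This answer admits every object of $\Scal$ as a constant, including its set of real numbers. The constructions met in practice need no such constants, and make sense over every base at once.

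Joyal's \emph{arithmetic universes} provide a supply of such base-independent constructions. These are the pretopoi with parametrised list objects \cite{Mai10}. Every elementary topos with a natural numbers object is an arithmetic universe, and inverse image functors preserve this structure \cite{JW78}. On this ground Vickers has developed a theory of generalised spaces which does not mention a base topos \cite{Vic99,Vic17,Vic19}. In \cite[\S 7.2, footnote 9]{Vic22} he conjectures that nothing is lost in doing so: the structure of arithmetic universes ``captures exactly the geometric constructions that can be implemented in every elementary topos with nno''.

The closest earlier results give \emph{sufficient} conditions for preservation. Johnstone and Wraith \cite{JW78} treat free algebras, and Blass \cite{Bla89} treats the formulas of existential fixed-point logic. S.~J.~Henry \cite{Hen13} uses classifying topoi to show that the models of certain higher-order theories are preserved. The conjecture asks for a \emph{necessary} condition. To our knowledge it has remained open even for constructions which take no input and are defined in higher-order logic.

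\subsection*{In this paper}
We prove the conjecture by regarding it as a conceptual completeness statement, in the tradition of Makkai \cite{Mak87}. The method comes from the work of Di Liberti, Tarantino and Ye \cite{DTY26} on fragments of geometric logic. To show that a sheaf is definable in a fragment, they build a test topos out of the definable approximations to the sheaf, adjoin a part at infinity, and inspect a comparison 2-cell there. In the coherent case, surjectivity of the 2-cell forces one approximation to cover the sheaf, and closure under pullbacks then turns the cover into a definition \cite[Lem.~3.2.2, Prop.~3.2.3]{DTY26}. They relate the first step to \cite[Lem.~2.3.6]{Lur18}. The point for us is that their test concerns models in topoi, and needs no additional structure on a category of set-based models.

Their framework is that of Grothendieck topoi, among which the conjecture is false (Remark~\ref{rem:grothendieck}). We thus need a different topos in which to find the object to be tested, and a different test. The classifying topos will be replaced by the \emph{free elementary topos} $\F$ on the theory. The approximations will be the term models of the finite pieces of $\F$, each of which is an arithmetic construction. Their reduced product is a left exact functor out of $\F$, and gluing along it adjoins the part at infinity.

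Several other ingredients are borrowed. Gluing the free topos along a functor of closed terms is Freyd's method for the existence property \cite[Part II]{LS86}. Passing to a closed subtopos is the categorical form of Friedman's translation \cite{Fri78}. Working with finite pieces is the usual way to obtain reflection in spite of G\"odel's theorem; see \cite{FLS26} for a recent use of it in the free topos. Term models for finite limit theories are standard \cite{PV07}. Finally, the statement has a classical relative in the theorem of Feferman and Kreisel on persistent formulas \cite{FK66}.

\subsection*{Contributions and structure of the paper}
We identify a theory with a small arithmetic universe $\A$, and a model in a topos $\E$ with a structure-preserving functor $N\colon\A\to\E$. The arithmetic constructions are then the assignments $N\mapsto NA$, for $A\in\A$. Our first result asks of a construction only that certain isomorphisms exist.

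\begin{thm*}[\ref{thm:weak}]
Let $X$ assign an object $X(N)\in\E$ to each model $N$ of $\A$ in each elementary topos $\E$ with a natural numbers object. Suppose that $X(N')\cong f^*X(N)$ whenever $f$ is a geometric morphism and $N'\cong f^*N$. Then there is an object $A\in\A$ such that $X(N)\cong NA$ for all $N$.
\end{thm*}

In Section~\ref{sec:logical} we show that such an $X$ automatically commutes with \emph{logical} functors, so that it is determined by one object of the free topos. In Section~\ref{sec:terms} we build the term models and their reduced product. In Section~\ref{sec:test} we define the comparison 2-cell, and prove that it is invertible precisely at the arithmetic objects (Theorem~\ref{thm:criterion}).

In Section~\ref{sec:natural} we turn to the category $\Geo(\A)$ of constructions equipped with \emph{specified} isomorphisms, compatible with composition. Here we obtain a natural isomorphism, and we also account for relations and morphisms.

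\begin{thm*}[\ref{thm:main}, \ref{cor:reconstruction}]
The category $\Geo(\A)$ is equivalent to the full subcategory of the free topos on $\A$ spanned by the objects coming from $\A$. The evaluation functor $\A\to\Geo(\A)$ is essentially surjective, and every geometric predicate is defined by a subobject in $\A$. The evaluation functor is an equivalence if and only if the models of $\A$ in topoi are jointly conservative.
\end{thm*}

The conjecture is stated informally in \cite{Vic22}, and the last clause marks its exact range of validity. Every geometric construction of a \emph{map} has an arithmetic graph, but arithmetic reasoning may be too weak to prove that this graph is total (Example~\ref{exa:ackermann}).

\begin{notat*}
From now on, \emph{topos} means elementary topos with a natural numbers object. All topoi belong to a fixed set-theoretic universe, which may be taken large enough to contain $\Set$. The metatheory is classical, with choice, while arguments with elements take place in the internal logic of a topos. A functor is \emph{lex} if it preserves finite limits, and an \emph{inverse image} if it is lex and has a right adjoint. We write $\nil$ for the empty list and juxtaposition for concatenation, and we identify an element with the list having it as its only entry.
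\end{notat*}

\subsection{On models and constructions}\label{ssec:background}
An \emph{arithmetic universe} is a pretopos with parametrised list objects. It has all finite colimits, and an \emph{arithmetic functor} is one preserving finite limits, finite colimits and list objects up to isomorphism \cite[\S 2]{Vic19}. Arithmetic functors also preserve images, and hence the interpretation of coherent formulas.

Fix a small arithmetic universe $\A$. A \emph{model} is an arithmetic functor from $\A$ to a topos. Taking for $\A$ the arithmetic universe presented by a context in the sense of \cite{Vic19} gives the setting of the conjecture; taking the initial one gives constructions with no input.

\begin{defn}[Links]
Let $N\colon\A\to\E$ and $N'\colon\A\to\E'$ be models. A \emph{link} $K\colon N\to N'$ is a lex functor $K\colon\E\to\E'$ together with a natural transformation $h_K\colon N'\Rightarrow KN$. Links compose by $h_{K'K}=K'h_K\circ h_{K'}$. A \emph{transformation} $\epsilon\colon K\Rightarrow K'$ of parallel links is a natural transformation such that $\epsilon N\circ h_K=h_{K'}$.

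A link is \emph{geometric} if $h_K$ is invertible and $K$ is an inverse image. It is \emph{logical} if $h_K$ is invertible and $K$ is a logical functor.
\end{defn}

\begin{defn}[Geometric constructions]\label{def:geometric}
A \emph{construction} $X$ assigns to each model $N\colon\A\to\E$ an object $X(N)\in\E$. It is \emph{weakly geometric} if $X(N')\cong KX(N)$ for each geometric link $K\colon N\to N'$.

A \emph{geometric construction} is a construction equipped with isomorphisms
\[\theta_K\colon X(N')\to KX(N),\]
one for each geometric link, such that $\theta_{K'K}=K'\theta_K\circ\theta_{K'}$. This forces $\theta_{\id}=\id$. A \emph{morphism} $u\colon X\to X'$ is a family of arrows $u_N\colon X(N)\to X'(N)$ commuting with these isomorphisms. We denote the resulting category by $\Geo(\A)$.
\end{defn}

Each $A\in\A$ gives a geometric construction $\ev_A(N)=NA$, with $\theta_K=(h_K)_A$. This defines the \emph{evaluation functor} $\ev\colon\A\to\Geo(\A)$.

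\begin{defn}[Geometric predicates]
A \emph{geometric predicate} on $A\in\A$ is a family of subobjects $\varphi(N)\inj NA$ such that, for each geometric link $K\colon N\to N'$, the isomorphism $(h_K)_A$ carries $\varphi(N')$ onto $K\varphi(N)$.
\end{defn}

We shall use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:arith} Topoi are arithmetic universes. Inverse images and logical functors are arithmetic functors (see \cite{JW78} and \cite[\S 1]{Vic17}).

\item\label{F:colim} Products of topoi are topoi, and their projections are logical. Filtered colimits of topoi along logical functors are topoi, and their coprojections are logical.

\item\label{F:free} There are a small topos $\F$ and a model $M\colon\A\to\F$ such that every model $N$ receives a logical link $M\to N$, unique up to an invertible transformation of links. This is the \emph{free topos} on $\A$. It is generated, as in \cite[Part II]{LS86}, by the type theory with a type for each object of $\A$, a function symbol for each arrow, and axioms saying that these form a model.

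\item\label{F:glue} For a lex functor $K\colon\E\to\E'$ between topoi, the \emph{Artin gluing} $\Gl(K)$ is a topos. Its objects are the triples $Y=(Y_0,Y_1,y)$ with $Y_0\in\E$, $Y_1\in\E'$ and \emph{structure map} $y\colon Y_1\to KY_0$. The projections $o(Y)=Y_0$ and $k(Y)=Y_1$ are the inverse images of an open embedding and of its closed complement, and $o$ is logical. The subobject classifier and the exponentials are given by $o(\Omega)=\Omega_\E$, $o(Z^Y)=Z_0^{Y_0}$ and
\begin{align*}
k(\Omega)&=\{(p,\omega)\in\Omega_{\E'}\times K\Omega_{\E}\mid p\le\chi(\omega)\},\\
k(Z^Y)&=Z_1^{Y_1}\times_{(KZ_0)^{Y_1}}K(Z_0^{Y_0}),
\end{align*}
where $\chi$ classifies $K(\top)$ and the structure maps are the second projections (see \cite{Wra74}, \cite{CJ95} and \cite[A2.1.12, \S A4.5]{Joh02}).
\end{enumerate}
The letters $\F$ and $M$ keep their meaning from \ref{F:free} throughout.

\section{Geometricity as `every construction is logical'}\label{sec:logical}

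In this section we reduce the study of a weakly geometric construction $X$ to that of the single object $X(M)$ of the free topos (Proposition~\ref{prop:swindle}). We then introduce the glued models on which $X$ will be evaluated.

\subsection{A swindle}
Nothing in Definition~\ref{def:geometric} says that $X$ is given by the same recipe in different topoi. This follows from the requirement that it be defined on all of them.

\begin{prop}[Geometric implies logical]\label{prop:swindle}
Let $X$ be weakly geometric. Then $X(N')\cong KX(N)$ for every logical link $K\colon N\to N'$.
\end{prop}
\begin{proof}
Write $K\colon\E\to\E'$. An isomorphism of models is a geometric link, so we may assume that $N'=KN$. Let $\Scal$ be the following non-full subcategory of $\E\times(\E\times\E')^{\omega}$. Its objects are the families $(Y,(Y_n,Y'_n)_n)$ such that $Y_n=Y$ and $Y'_n=KY$ for all large $n$. Its arrows are the families $(f,(f_n,f'_n)_n)$ such that $f_n=f$ and $f'_n=Kf$ for all large $n$.

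Requiring these equalities for all $n\ge m$ defines a subcategory $\Scal_m\cong\E\times(\E\times\E')^m$. The inclusions $\Scal_m\to\Scal_{m+1}$ are logical because $K$ is. By \ref{F:colim} their union $\Scal$ is a topos, and the inclusion $\E\cong\Scal_0\to\Scal$ is logical. Composing it with $N$ gives a model $\bar N$ in $\Scal$.

Any one coordinate $Y_n$ or $Y'_n$ can be varied freely, so it splits off $\Scal$ as a direct factor. The projection onto it is thus an inverse image, whose right adjoint fills the other coordinates with terminal objects. These projections are geometric links $\bar N\to N$ and $\bar N\to KN$. Writing $X(\bar N)=(Y,(Y_n,Y'_n)_n)$, we get $X(N)\cong Y_n$ and $X(KN)\cong Y'_n$ for every $n$. For large $n$ we have $Y'_n=KY_n$, which proves the claim.
\end{proof}

\subsection{Gluing in two and in three steps}

\begin{constr}[The model glued along a link]\label{con:glue}
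A link $K\colon N\to N'$ determines a functor
\[N_K\colon\A\to\Gl(K),\qquad A\mapsto(NA,N'A,(h_K)_A).\]
The functor $(o,k)\colon\Gl(K)\to\E\times\E'$ is arithmetic and conservative, so it reflects finite limits, finite colimits and list objects. Hence $N_K$ is a model. With identity transformations, $o\colon N_K\to N$ and $k\colon N_K\to N'$ are geometric links, and $o$ is also logical.

There is also a link $r_K\colon N\to N_K$, given by $r_K(Y)=(Y,KY,\id)$ and $h_{r_K}=(\id,h_K)$. It satisfies $o\,r_K=\id$ and $k\,r_K=K$. If the link $K$ is geometric then so is $r_K$: for $K\dashv K_*$, the right adjoint of $r_K$ sends $(Y_0,Y_1,y)$ to $Y_0\times_{K_*KY_0}K_*Y_1$.
\end{constr}

\begin{lem}[Gluing along logical links]\label{lem:logical-glue}
Let $X$ be weakly geometric and let $K\colon N\to N'$ be a logical link. Then the structure map of $X(N_K)$ is invertible.
\end{lem}
\begin{proof}
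Consider the functor
\[\lambda\colon\Gl(\id_\E)\to\Gl(K),\qquad(Y_0,Y_1,y)\mapsto(Y_0,KY_1,Ky).\]
It is lex. Since $K$ is logical, the formulas in \ref{F:glue} show that $\lambda$ preserves the subobject classifier and exponentials. Now $r_K=\lambda\,r_{\id}$, where $r_{\id}$ is an inverse image, and $N_K\cong r_KN$. Proposition~\ref{prop:swindle} and weak geometricity therefore give
\[X(N_K)\cong\lambda X(r_{\id}N)\cong\lambda\,r_{\id}X(N)=(X(N),KX(N),\id).\qedhere\]
\end{proof}

\begin{constr}[The model glued along a triangle]\label{con:triangle}
Let $N_a\colon\A\to\E_a$ be models, for $a=0,1,2$. Let $K_{ab}\colon N_a\to N_b$ be links, for $a<b$, and let $\epsilon\colon K_{02}\Rightarrow K_{12}K_{01}$ be a transformation of links. Let $\G$ be the category whose objects consist of objects $Y_a\in\E_a$ and arrows $y_{ab}\colon Y_b\to K_{ab}Y_a$ making the square
\begin{equation}\label{eq:square}
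\begin{tikzcd}[column sep=40pt]
Y_2\ar[r,"y_{02}"]\ar[d,"y_{12}"']&K_{02}Y_0\ar[d,"\epsilon"]\\
K_{12}Y_1\ar[r,"K_{12}y_{01}"']&K_{12}K_{01}Y_0
\end{tikzcd}
\end{equation}
commute. Its arrows are the triples of arrows commuting with the $y_{ab}$. This is a topos, as it is the gluing of the lex functor $\Gl(K_{01})\to\E_2$ which sends $(Y_0,Y_1,y_{01})$ to the pullback of the cospan in \eqref{eq:square}. In particular the projections $p_a\colon\G\to\E_a$ are jointly conservative inverse images, and $p_0$ is logical.

The three forgetful functors $q_{ab}\colon\G\to\Gl(K_{ab})$ are inverse images as well. They are lex, since finite limits are computed componentwise. The functor $q_{01}$ is the open projection of the gluing just described. The right adjoint of $q_{12}$ sets $Y_0=1$. The right adjoint of $q_{02}$ sets $Y_1=K_{01}Y_0$, $y_{01}=\id$ and $y_{12}=\epsilon\,y_{02}$.

Since $\epsilon$ is a transformation of links, the objects $N_aA$ and the arrows $(h_{K_{ab}})_A$ form an object $\tilde NA$ of $\G$. As in Construction~\ref{con:glue}, $\tilde N$ is a model. With identity transformations, $p_a$ is a geometric link from $\tilde N$ to $N_a$, and $q_{ab}$ is a geometric link from $\tilde N$ to the model glued along $K_{ab}$. We have $o\,q_{ab}=p_a$ and $k\,q_{ab}=p_b$.
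\end{constr}

\section{Finitely many symbols at a time}\label{sec:terms}

In this section we approximate the objects of $\F$ by arithmetic ones. Once we keep only finitely many objects and arrows of $\F$, and remember only the finite limits among them, what remains is an essentially algebraic theory. Its term model can be built from lists, however impredicative the definitions of these objects and arrows were. We give the construction in full, arranged so that its correctness has to be verified only in topoi.

\subsection{Inductive definitions}
A \emph{rule} on an object $U$ is an object $Q$ with arrows $\pi_1,\dots,\pi_n,\gamma\colon Q\to U$, where $n\ge0$. A subobject $V\inj U$ is \emph{closed} under the rule if $\pi_1(z),\dots,\pi_n(z)\in V$ implies $\gamma(z)\in V$.

\begin{lem}[Least fixed points are arithmetic]\label{lem:lfp}
Given finitely many rules on an object $U\in\A$, there is a subobject $\mu\inj U$ such that, for every model $N$, the subobject $N\mu$ is the least subobject of $NU$ closed under the images of the rules.
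\end{lem}
\begin{proof}
For $a\in U$ and $w\in\List(U)$, let $\Occ(a,w)$ be the formula $\exists u,v.\ w=u\,a\,v$. For each rule form the object
\[\{(z,w)\in Q\times\List(U)\mid\Occ(\pi_1z,w)\wedge\dots\wedge\Occ(\pi_nz,w)\},\]
with its two maps to $\List(U)$ sending $(z,w)$ to $w$ and to $\gamma(z)\,w$. Let $\sim$ be the kernel pair of the joint coequaliser of these finitely many pairs, and set
\[\mu=\{a\in U\mid\exists w.\ \Occ(a,w)\wedge w\sim\nil\}.\]
Models preserve each of these steps, so it suffices to verify the claim for the same construction performed in a topos.

Let $V$ be closed under the rules. The map $\List(U)\to\Omega$ which says that all entries of a list lie in $V$ coequalises each pair. It is true at $\nil$, and hence at every $w\sim\nil$. Thus $\mu\le V$.

To see that $\mu$ is closed, note that the generating pairs of $\sim$ are stable under appending a list on the right, and hence so is $\sim$. Therefore $w\sim\nil$ and $w'\sim\nil$ imply $ww'\sim w'\sim\nil$. If each $\pi_j(z)$ occurs in some $w_j\sim\nil$, then $\gamma(z)\,w_1\cdots w_n\sim w_1\cdots w_n\sim\nil$, so $\gamma(z)\in\mu$.
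\end{proof}

\subsection{Term models}

\begin{defn}[Pieces and their structures]
A \emph{piece} $i$ consists of finite subgraphs $\A_i\subseteq\A$ and $\F_i\subseteq\F$ such that $M(\A_i)\subseteq\F_i$. Under inclusion, the pieces form a directed set $I$.

Let $N\colon\A\to\E$ be a model. An \emph{$i$-structure over $N$} consists of:
\begin{itemize}[label={--}]
\item a map of graphs $H\colon\F_i\to\E$ which preserves all the identities, commutative triangles, terminal objects and pullback squares of $\F$ that lie in $\F_i$;
\item arrows $\eta^H_A\colon NA\to H(MA)$, for $A\in\A_i$, natural with respect to the arrows of $\A_i$.
\end{itemize}
A \emph{morphism} of $i$-structures is a natural transformation commuting with the arrows $\eta_A$.
\end{defn}

For instance, every link $K\colon M\to N$ restricts to an $i$-structure over $N$, with $\eta^K=h_K$.

\begin{prop}[Term models]\label{prop:terms}
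For each piece $i$ and each model $N$ there is an $i$-structure $(L_i,\eta^i)$ over $N$ with the following properties.
\begin{enumerate}
\item It admits a morphism to every $i$-structure over $N$.
\item For each object $Y$ of $\F_i$ there are $D\in\A$ and an epimorphism $ND\surj L_iY$.
\item For each $A\in\A_i$ and each arrow $m\colon Y\to MA$ of $\F_i$ there is $S\inj A$ in $\A$ such that
\[NS=\{x\in NA\mid\exists t\in L_iY.\ L_i(m)(t)=\eta^i_A(x)\}.\]
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Terms.} In $\A$, let $W$ be the list object on $1+1+\coprod_{A\in\A_i}A$, and call the first two letters $\mathtt0$ and $\mathtt1$. List recursion defines an arrow $W\times W\to W$ by
\[\langle u,v\rangle=\mathtt1^{|u|}\,\mathtt0\,u\,v,\]
where $|u|$ is the length of $u$. Its image under $N$ is injective, since the initial block of $\mathtt1$'s determines $|u|$. Assign distinct natural numbers $\#$ to the objects $A$ of $\A_i$, and to the arrows $f$, terminal objects $T$ and pullback squares $\kappa$ lying in $\F_i$. Define \emph{constructors}, for $x\in A$ and $s,t\in W$, by
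\begin{align*}
\gen_A(x)&=\langle\mathtt1^{\#A},x\rangle,& f\cdot t&=\langle\mathtt1^{\#f},t\rangle,\\
*_T&=\langle\mathtt1^{\#T},\nil\rangle,&(s,t)_\kappa&=\langle\mathtt1^{\#\kappa},\langle s,t\rangle\rangle.
\end{align*}
These are arrows of $\A$. Under $N$ they become injective, with pairwise disjoint images.

\emph{Equality.} Consider the following rules for a family of binary relations $\approx_Y$ on $W$, indexed by the objects of $\F_i$. We write $t:Y$ for $t\approx_Yt$. All the arrows of $\F$ mentioned are understood to lie in $\F_i$.
\begin{enumerate}[label=(R\arabic*)]
\item Each $\approx_Y$ is symmetric and transitive.
\item For $x\in A$ we have $\gen_A(x):MA$. For $a\colon A\to A'$ in $\A_i$ we have $Ma\cdot\gen_A(x)\approx_{MA'}\gen_{A'}(ax)$.
\item For $f\colon Y\to Z$, if $t\approx_Yt'$ then $f\cdot t\approx_Zf\cdot t'$.
\item If $t:Y$, then $\id_Y\cdot t\approx_Yt$, and $(gf)\cdot t\approx_{Z'}g\cdot(f\cdot t)$ for $f\colon Y\to Z$ and $g\colon Z\to Z'$.
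\item For $T$ terminal we have $*_T:T$, and if $t:T$ then $t\approx_T*_T$.
\item Let $\kappa$ be a pullback of $f\colon Y\to Z$ and $g\colon Y'\to Z$, with projections $p\colon V\to Y$ and $q\colon V\to Y'$.
\begin{itemize}[label={--}]
\item If $v:V$, then $f\cdot(p\cdot v)\approx_Zg\cdot(q\cdot v)$.
\item If $s:Y$, $t:Y'$ and $f\cdot s\approx_Zg\cdot t$, then $(s,t)_\kappa:V$, $p\cdot(s,t)_\kappa\approx_Ys$ and $q\cdot(s,t)_\kappa\approx_{Y'}t$.
\item If $v:V$, $v':V$, $p\cdot v\approx_Yp\cdot v'$ and $q\cdot v\approx_{Y'}q\cdot v'$, then $v\approx_Vv'$.
\end{itemize}
\end{enumerate}
These are finitely many rules on the object $\coprod_{Y\in\F_i}W\times W$. By Lemma~\ref{lem:lfp} there are subobjects ${\approx_Y}\inj W\times W$ in $\A$ which $N$ sends to the least family closed under them. We use the same symbols for their images under $N$.

Let $D_Y=\{t\in W\mid t:Y\}$, an object of $\A$, and let $L_iY$ be the quotient of $ND_Y$ by the equivalence relation $\approx_Y$. Put $L_i(f)[t]=[f\cdot t]$ and $\eta^i_A(x)=[\gen_A(x)]$. The rules say that this is a well-defined $i$-structure. Property (2) holds by construction. For (3), take the subobject defined by the coherent formula
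\[S=\{x\in A\mid\exists t.\ t:Y\ \wedge\ m\cdot t\approx_{MA}\gen_A(x)\}.\]

\emph{Evaluation.} To prove (1), let $H$ be an $i$-structure over $N$. In the topos $\E$, let ${\Downarrow_Y}\inj NW\times HY$ be the least family of relations such that:
\begin{itemize}[label={--}]
\item $\gen_A(x)\Downarrow_{MA}\eta^H_A(x)$;
\item $t\Downarrow_Yz$ implies $f\cdot t\Downarrow_ZHf(z)$, for $f\colon Y\to Z$;
\item $*_T\Downarrow_Tz$ for $z\in HT$;
\item $s\Downarrow_YHp(z)$ and $t\Downarrow_{Y'}Hq(z)$ imply $(s,t)_\kappa\Downarrow_Vz$, for $\kappa$ as in (R6).
\end{itemize}
By minimality, every instance of $\Downarrow$ is the conclusion of one of these clauses with valid premises. As the constructors are injective and have disjoint images, the term determines the clause and the terms in its premises. Induction on $t\Downarrow_Yz$ now shows that $t\Downarrow_Yz'$ implies $z=z'$. In the last two cases this uses that $HT$ is terminal and that $Hp,Hq$ are jointly monic.

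Consider the relations $\exists z.\ t\Downarrow_Yz\wedge t'\Downarrow_Yz$. Since $\Downarrow$ is single-valued, they satisfy (R1). They satisfy (R2)--(R6) because, on values, each of these rules becomes one of the conditions defining an $i$-structure. Hence they contain the relations $\approx_Y$. Thus every $t:Y$ has a unique value, which depends only on $[t]$. The resulting arrows $L_iY\to HY$ form a morphism of $i$-structures, by the first two clauses.
\end{proof}

\subsection{The reduced product}
For a topos $\E$, let $\E^*$ be its \emph{reduced power} over $I$, that is, the filtered colimit of the powers $\E^{\{j\mid j\ge i\}}$ along the restriction functors. Its objects and arrows are families defined for all large $i$, two families being identified when they eventually agree. By \ref{F:colim} it is a topos, whose finite limits and colimits are computed componentwise. By considering cokernel pairs, we see that an arrow of $\E^*$ is epic if and only if its components are eventually epic. The diagonal $\Delta\colon\E\to\E^*$ is logical and faithful. For a model $N$ in $\E$, we regard it as a logical link $\Delta\colon N\to\Delta N$ with $h_\Delta=\id$.

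\begin{prop}[The link of terms]\label{prop:gamma}
For every model $N\colon\A\to\E$, the formulas
\[\Gamma Y=(L_iY)_i,\qquad(h_\Gamma)_A=(\eta^i_A)_i\]
define a link $\Gamma\colon M\to\Delta N$. For every link $K\colon M\to N$ there is a transformation of links $\Gamma\Rightarrow\Delta K$, whose components are given by morphisms of $i$-structures $L_i\to K|_{\F_i}$.
\end{prop}
\begin{proof}
Each arrow of $\A$, and each identity, commutative triangle, terminal object or pullback square of $\F$, lies in all large pieces. Hence $\Gamma\colon\F\to\E^*$ is a lex functor and $h_\Gamma$ is natural. Given $K$, choose a morphism $L_i\to K|_{\F_i}$ for each $i$ by Proposition~\ref{prop:terms}(1). For the same reason, these morphisms assemble into a transformation of links.
\end{proof}

\section{A test at infinity}\label{sec:test}

In this section we associate to each object $Y$ of the free topos a comparison map $\tau_Y$. We show that it is invertible when $Y$ comes from a weakly geometric construction (Proposition~\ref{prop:pass}), and that it is invertible only when $Y$ comes from $\A$ (Theorem~\ref{thm:criterion}).

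\subsection{The comparison 2-cell}

\begin{constr}[The test topos]\label{con:test}
Apply Proposition~\ref{prop:gamma} with $N=M$ and $K=\id$. We obtain a link $\Gamma\colon M\to\Delta M$ and a transformation $\epsilon\colon\Gamma\Rightarrow\Delta$. We write $\eta=h_\Gamma$, and $\epsilon^i_Y\colon L_iY\to Y$ for the components of $\epsilon_Y$. Let $\G$ and $\tilde M\colon\A\to\G$ be the topos and the model which Construction~\ref{con:triangle} associates to the triangle
\[K_{01}=\id\colon M\to M,\qquad K_{12}=\Delta\colon M\to\Delta M,\qquad K_{02}=\Gamma\colon M\to\Delta M.\]

By \ref{F:free} there is a logical link $P\colon M\to\tilde M$. The link $p_0P\colon M\to M$ is logical, hence isomorphic to the identity. Transporting the $0$-component of $P$ along this isomorphism, we may assume that $p_0P=\id$ as links. For $Y\in\F$ put $Y^\flat=p_2PY$, and let $\sigma_Y\colon Y^\flat\to\Gamma Y$ be the arrow $y_{02}$ of the object $PY$. The \emph{comparison map} at $Y$ is the composite
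\[\tau_Y\colon\ Y^\flat\xrightarrow{\ \sigma_Y\ }\Gamma Y\xrightarrow{\ \epsilon_Y\ }\Delta Y.\]
Both $\sigma$ and $\tau$ are natural transformations between lex functors $\F\to\F^*$.
\end{constr}

\begin{lem}\label{lem:generators}
For each $A\in\A$, the map $\tau_{MA}$ is invertible and $\sigma_{MA}=\eta_A\circ\tau_{MA}$.
\end{lem}
\begin{proof}
The isomorphism $(h_P)_A\colon\tilde MA\to PMA$ has the identity as its $0$-component. Let $\iota\colon\Delta MA\to(MA)^\flat$ be its $2$-component. Compatibility with the arrows $y_{02}$ reads $\sigma_{MA}\,\iota=\eta_A$. Hence $\tau_{MA}\,\iota=\epsilon_{MA}\,\eta_A=\id$, so $\tau_{MA}=\iota^{-1}$.
\end{proof}

\begin{prop}[Geometric constructions pass the test]\label{prop:pass}
If $X$ is weakly geometric, then $\tau_{X(M)}$ is invertible.
\end{prop}
\begin{proof}
Let $y_{ab}$ be the arrows of the object $PX(M)$ of $\G$. By Proposition~\ref{prop:swindle} we have $PX(M)\cong X(\tilde M)$. Since $q_{01}$ and $q_{12}$ are geometric links, it follows that
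\[q_{01}PX(M)\cong X(M_{\id}),\qquad q_{12}PX(M)\cong X(M_\Delta),\]
where $M_{\id}$ and $M_\Delta$ are the models glued along the logical links $\id$ and $\Delta$. By Lemma~\ref{lem:logical-glue}, $y_{01}$ and $y_{12}$ are invertible. By \eqref{eq:square}, so is $\tau_{X(M)}=\Delta(y_{01})\circ y_{12}$.
\end{proof}

\begin{rem}[Comparison with the subgeometric tests]
The test topoi of \cite[\S\S 3.3--3.4]{DTY26} are gluings too. Sheaves on a one-point compactification are glued along a reduced product functor, and presheaves on a category with a terminal object adjoined are glued along the global sections functor. The functor $\Gamma$ combines the two, with closed terms in the role of global sections. The main change is that the part at infinity is the reduced power $\F^*$ in place of $\Set$. Whatever holds there holds at one actual finite piece, and this is what produces a single object of $\A$.
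\end{rem}

\subsection{From covers to definitions}
We now follow the two steps of \cite[\S 3.2]{DTY26}: first we find a cover, and then we examine its kernel pair.

\begin{prop}[Epic comparison maps detect covers]\label{prop:cover}
For $Y\in\F$, the map $\tau_Y$ is epic if and only if there is an epimorphism $MD\surj Y$ with $D\in\A$.
\end{prop}
\begin{proof}
If $e\colon MD\to Y$ is epic, then so is $\tau_Y\circ e^\flat=\Delta e\circ\tau_{MD}$ by Lemma~\ref{lem:generators}, and hence so is $\tau_Y$. Conversely, if $\tau_Y$ is epic then so is $\epsilon_Y$. Thus $\epsilon^i_Y\colon L_iY\to Y$ is epic for some piece $i$, and we conclude by Proposition~\ref{prop:terms}(2).
\end{proof}

\begin{prop}[Definability of subobjects]\label{prop:sub}
Let $A\in\A$, and let $m\colon Y\inj MA$ be a subobject such that $\tau_Y$ is invertible. Then $Y=MS$ for some subobject $S\inj A$.
\end{prop}
\begin{proof}
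Put $s=\sigma_Y\circ\tau_Y^{-1}\colon\Delta Y\to\Gamma Y$. By naturality and Lemma~\ref{lem:generators},
\[\Gamma m\circ s=\sigma_{MA}\circ m^\flat\circ\tau_Y^{-1}=\eta_A\circ\tau_{MA}\circ m^\flat\circ\tau_Y^{-1}=\eta_A\circ\Delta m.\]
This equation in $\F^*$ holds at all large pieces. So there are a piece $i$ containing $A$ and $m$, and an arrow $s_i\colon Y\to L_iY$, such that $L_i(m)\circ s_i=\eta^i_A\circ m$. Let $S\inj A$ be given by Proposition~\ref{prop:terms}(3) for this piece. The last equation shows that $Y\le MS$.

Conversely, let $x\in MS$, so that $\eta^i_A(x)=L_i(m)(t)$ for some $t\in L_iY$. Applying the morphism of $i$-structures $\epsilon^i$ gives $x=m(\epsilon^i_Y(t))$. Hence $MS\le Y$.
\end{proof}

\begin{thm}[The definability criterion]\label{thm:criterion}
An object $Y\in\F$ is isomorphic to $MA$ for some $A\in\A$ if and only if $\tau_Y$ is invertible.
\end{thm}
\begin{proof}
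Necessity is Lemma~\ref{lem:generators}. Suppose that $\tau_Y$ is invertible. By Proposition~\ref{prop:cover} there is an epimorphism $MD\surj Y$. Let
\[R=MD\times_YMD\inj M(D\times D)\]
be its kernel pair. As $\tau$ is a natural transformation between lex functors and is invertible at $MD$ and at $Y$, it is invertible at $R$. By Proposition~\ref{prop:sub}, $R=MS$ for some $S\inj D\times D$. Let $A$ be the coequaliser of $S\rightrightarrows D$ in $\A$. Then $MA$ is the coequaliser of $R\rightrightarrows MD$, which is $Y$.
\end{proof}

\begin{thm}[Weakly geometric constructions are arithmetic]\label{thm:weak}
A construction $X$ is weakly geometric if and only if there is $A\in\A$ such that $X(N)\cong NA$ for every model $N$.
\end{thm}
\begin{proof}
The condition is clearly sufficient. If $X$ is weakly geometric, then $X(M)\cong MA$ for some $A$, by Proposition~\ref{prop:pass} and Theorem~\ref{thm:criterion}. Given a model $N$, choose a logical link $K\colon M\to N$. Proposition~\ref{prop:swindle} gives $X(N)\cong KX(M)\cong KMA\cong NA$.
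\end{proof}

\begin{rem}[How little geometricity is needed]
The proof uses weak geometricity only for open embeddings, closed embeddings, and the projection $\Gl(\id_\E)\to\E$ of the Sierpi\'nski topos over $\E$. A construction preserved by these is therefore preserved by all geometric morphisms. In particular, it makes no difference to Theorem~\ref{thm:weak} whether geometric morphisms are required to be bounded.
\end{rem}

\section{Back to Vickers' conjecture}\label{sec:natural}

Theorem~\ref{thm:weak} identifies the values of a geometric construction, but says nothing about its isomorphisms $\theta_K$. In this section we show that these are the arithmetic ones as well. The key step is that every arrow $X(M)\to X'(M)$ of the free topos extends uniquely to a morphism of geometric constructions (Proposition~\ref{prop:ff}).

\subsection{Constructions act on all links}
Let $X$ be a geometric construction and let $K\colon N\to N'$ be any link. Writing $x$ for the structure map of $X(N_K)$, we define
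\[c_K\colon\ X(N')\xrightarrow{\ \theta_k\ }kX(N_K)\xrightarrow{\ x\ }K\,oX(N_K)\xrightarrow{\ K\theta_o^{-1}\ }KX(N).\]

\begin{lem}\label{lem:action}
The arrows $c_K$ have the following properties.
\begin{enumerate}
\item If $K$ is geometric, then $c_K=\theta_K$.
\item If $K$ is logical, then $c_K$ is invertible.
\item For composable links, $c_{K'K}=K'c_K\circ c_{K'}$.
\item For a transformation of links $\epsilon\colon K\Rightarrow K'$, we have $\epsilon\circ c_K=c_{K'}$.
\item Morphisms of geometric constructions commute with the arrows $c_K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The link $r=r_K$ is geometric. Since $\theta_r\colon X(N_K)\to rX(N)$ is an arrow of $\Gl(K)$, we have $k\theta_r=K(o\theta_r)\circ x$. From $or=\id$ and $kr=K$ we get $o\theta_r\circ\theta_o=\id$ and $k\theta_r\circ\theta_k=\theta_K$. Substituting gives $\theta_K=c_K$.

(2) This is Lemma~\ref{lem:logical-glue}.

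(3) and (4). Consider a triangle as in Construction~\ref{con:triangle}, and let $y_{ab}$ be the arrows of $X(\tilde N)$. The isomorphism $\theta_{q_{ab}}$ is an arrow of $\Gl(K_{ab})$, and we have $o\,q_{ab}=p_a$ and $k\,q_{ab}=p_b$. Therefore
\[c_{K_{ab}}=K_{ab}\theta_{p_a}^{-1}\circ y_{ab}\circ\theta_{p_b}.\]
By \eqref{eq:square} and the naturality of $\epsilon$, it follows that
\[\epsilon\circ c_{K_{02}}=K_{12}c_{K_{01}}\circ c_{K_{12}}.\]
For (3) take $\epsilon=\id$. For (4) take $K_{12}=\id$, and use that $c_{\id}=\id$ by (1).

(5) The component of a morphism at $N_K$ is an arrow of $\Gl(K)$, so it commutes with the structure maps. It commutes with $\theta_o$ and $\theta_k$ by definition.
\end{proof}

\begin{rem}[Indexed functors]
A homomorphism of models $h\colon N'\Rightarrow N$ in one topos is a link whose functor is the identity. By Lemma~\ref{lem:action}, a geometric construction thus acts functorially on homomorphisms, compatibly with inverse images and their 2-cells. So it is an indexed functor from models to objects, as are the geometric constructs of \cite[\S B4.2]{Joh02} and \cite{Vic17}, but indexed over all topoi. Conversely, the action of such an indexed functor on $h$ must be the one just defined, because $h$ is obtained by applying the 2-cell $k\Rightarrow o$ to the glued model. The two notions therefore agree.
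\end{rem}

\subsection{The category of geometric constructions}

\begin{prop}[Morphisms are determined at the generic model]\label{prop:ff}
The functor $\Geo(\A)\to\F$ sending $X$ to $X(M)$ is fully faithful.
\end{prop}
\begin{proof}
Let $X,X'$ be geometric constructions, the data of $X'$ being marked by primes, and let $g\colon X(M)\to X'(M)$ be an arrow. Given a link $K\colon M\to N$, say that $v\colon X(N)\to X'(N)$ is a \emph{lift along $K$} if
\[c'_K\circ v=Kg\circ c_K.\]
By Lemma~\ref{lem:action}(2), there is exactly one lift along a logical link. By Lemma~\ref{lem:action}(4), a lift along $K$ is also a lift along $K'$ whenever there is a transformation $K\Rightarrow K'$.

\emph{Step 1: there is a lift along every link $K\colon M\to N$.} Choose a logical link $Q\colon M\to M_K$ to the glued model, and let $w\colon X(M_K)\to X'(M_K)$ be the lift along $Q$. Put
\[g_0=(\theta'_o)^{-1}\circ ow\circ\theta_o,\qquad v=(\theta'_k)^{-1}\circ kw\circ\theta_k.\]
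By Lemma~\ref{lem:action}(1) and (3), $g_0$ is a lift along $oQ$. This is a logical link $M\to M$, hence isomorphic to the identity. So $g_0$ is a lift along the identity, that is, $g_0=g$. As $w$ commutes with the structure maps, we have $c'_K\circ v=Kg_0\circ c_K$. Thus $v$ is a lift along $K$.

\emph{Step 2: the lift $u_N$ along a logical link $Q\colon M\to N$ is a lift along every link $K\colon M\to N$.} Let $\Gamma\colon M\to\Delta N$ be the link of Proposition~\ref{prop:gamma}. By Step 1 there is a lift $v$ along $\Gamma$. There are transformations $\Gamma\Rightarrow\Delta Q$ and $\Gamma\Rightarrow\Delta K$, so $v$ is a lift along both $\Delta Q$ and $\Delta K$. Put $\bar v=c'_\Delta\circ v\circ c_\Delta^{-1}$. By Lemma~\ref{lem:action}(3),
\[\Delta c'_Q\circ\bar v=\Delta(Qg\circ c_Q),\qquad\Delta c'_K\circ\bar v=\Delta(Kg\circ c_K).\]
The first equation gives $\bar v=\Delta u_N$. Since $\Delta$ is faithful, the second then gives $c'_K\circ u_N=Kg\circ c_K$. In particular, $u_N$ does not depend on $Q$, and $u_M=g$.

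\emph{Step 3: the arrows $u_N$ form a morphism.} Let $K\colon N\to N'$ be a geometric link, and let $Q\colon M\to N$ be logical. By Step 2, $u_{N'}$ is a lift along $KQ$. Hence
\[Kc'_Q\circ\theta'_K\circ u_{N'}=KQg\circ Kc_Q\circ\theta_K=Kc'_Q\circ Ku_N\circ\theta_K,\]
and we can cancel the isomorphism $Kc'_Q$.

This proves fullness. By Lemma~\ref{lem:action}(5), the components of any morphism with value $g$ at $M$ are lifts along logical links, which proves faithfulness.
\end{proof}

\begin{thm}[Vickers' conjecture]\label{thm:main}
Let $\A$ be a small arithmetic universe.
\begin{enumerate}
\item Every geometric construction is isomorphic in $\Geo(\A)$ to $\ev_A$ for some $A\in\A$.
\item $\Geo(\A)$ is equivalent to the full subcategory of $\F$ spanned by the objects $MA$.
\item Every geometric predicate on $A\in\A$ is of the form $N\mapsto NS$ for some $S\inj A$.
\item For every morphism $u\colon\ev_A\to\ev_B$ there is $S\inj A\times B$ such that $NS$ is the graph of $u_N$ for all $N$.
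\end{enumerate}
\end{thm}
\begin{proof}
For a geometric construction $X$, Theorem~\ref{thm:weak} gives an isomorphism $X(M)\cong MA=\ev_A(M)$. By Proposition~\ref{prop:ff} it extends to an isomorphism $X\cong\ev_A$. This proves (1), and (2) follows.

A geometric predicate $\varphi$ on $A$ is a geometric construction with a morphism to $\ev_A$. By Propositions~\ref{prop:pass} and~\ref{prop:sub}, there are $S\inj A$ and an isomorphism $\varphi(M)\cong MS$ over $MA$. By Proposition~\ref{prop:ff} this extends to an isomorphism $\varphi\cong\ev_S$ over $\ev_A$, which proves (3). For (4), note that the graphs of the $u_N$ form a geometric predicate on $A\times B$.
\end{proof}

As in \cite[\S 5]{DTY26}, definability turns into a reconstruction theorem once completeness is assumed. Say that $\A$ \emph{has enough models} if every arrow of $\A$ which is inverted by all models in topoi is invertible.

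\begin{cor}[Conceptual completeness for arithmetic universes]\label{cor:reconstruction}
The functor $\ev\colon\A\to\Geo(\A)$ is an equivalence if and only if $\A$ has enough models.
\end{cor}
\begin{proof}
Having enough models means that $\ev$ is conservative, so the condition is necessary. Assume that it holds. Then $\ev$ is faithful, because models preserve equalisers. It is essentially surjective by Theorem~\ref{thm:main}(1). Given $u\colon\ev_A\to\ev_B$, let $S\inj A\times B$ be as in Theorem~\ref{thm:main}(4). Every model inverts the projection $S\to A$, which is therefore invertible. So $S$ is the graph of an arrow $A\to B$, and this arrow is sent to $u$.
\end{proof}

\subsection{Examples and remarks}
We close by indicating the limits of these results.

\begin{exa}[Graphs cannot be replaced by arrows]\label{exa:ackermann}
Let $\A$ be the initial arithmetic universe. The Ackermann function is defined in every topos by its recursion equations, and is their unique solution. Inverse images preserve these equations, so the function is a morphism $\ev_{\mathbb N\times\mathbb N}\to\ev_{\mathbb N}$. However, the arrows $\mathbb N\times\mathbb N\to\mathbb N$ of $\A$ define only primitive recursive functions in $\Set$, by Joyal's description of the initial arithmetic universe \cite{Mai10}. Hence $\ev$ need not be full. The conjecture would thus be false if it were read as saying that every geometric map is derivable in an arithmetic universe; Theorem~\ref{thm:main}(4) is what holds in general.
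\end{exa}

\begin{rem}[Grothendieck topoi do not suffice]\label{rem:grothendieck}
Let $\A$ again be initial. If only Grothendieck topoi are considered, then the constant sheaf on any set is a geometric construction. Since $\A$ has countably many objects, most of these are not arithmetic. By Theorem~\ref{thm:weak}, those which are not admit no weakly geometric extension to all topoi.
\end{rem}

\begin{rem}[What about spaces?]
Our constructions have objects as their values. Constructions of \emph{locales}, such as the powerlocales, are also called geometric when they commute with pullback. It is natural to ask whether every such construction has an arithmetic presentation by generators and relations. Our results apply to any presentation which is itself preserved by inverse images, but they do not show that one exists. We leave this question open.
\end{rem}

\end{document}
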